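\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Relations Between Quantum and Classical Spectral Determinants of the Riemann System Down to the Scale of the Level Spacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann hypothesis, we prove the formula which expresses an average ratio of four quantum spectral determinants of the Riemann system through the classical one (the two-over-two ratios conjecture). The denominators may lie at distance $L/\log T$ from the critical line for any $L$ above a constant, provided each is not too far from a numerator, and the error is $O(e^{-(1-\varepsilon)L})$. Previously $L\gg(\log T)^{1/2+\varepsilon}$ was required. A formula for eight determinants is proved as well.
\end{abstract}
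\maketitle

The zeros of the Riemann zeta function are a natural testing ground for the correspondence between quantum spectra and classical chaos. The periodic orbits of this ``system'', the primes, are known exactly, and statements about its energy averages can be proved or disproved. A detailed form of the correspondence was proposed by Agam, Andreev and Altshuler \cite{AAA}. From a supersymmetric $\sigma$ model they obtained the average of a ratio of four quantum spectral determinants as a sum of two saddle point terms, each built from the classical determinant, and they conjectured that the same formula governs $\zeta$. For shifts comparable to the spacing of the zeros, the formula had been conjectured by Farmer \cite{Farmer93}. Its present form, with an additional product over primes and any number of factors, is the ratios conjecture of Conrey, Farmer and Zirnbauer \cite{CFZ}.

The difficulty lies in the denominators. Let $\eta$ be their distance from the critical line at height $T$, and put $L=\eta\log T$. Up to a factor $2\pi$, this is the distance in units of the mean spacing. The conjecture is expected to hold for $L\gg1$ \cite{CS}. In this letter we prove it, on the Riemann hypothesis (RH), for all $L$ above a constant, with an error exponentially small in $L$. For small $L$ we require each denominator to lie within about $L^2$ spacings of a numerator.

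The best earlier result is that of Ye \cite{Ye}, who adapted a method developed over function fields by Bui, Florea and Keating \cite{BFK}. On RH, Ye proved the formula when all shifts tend to zero, those in the denominator are real, and $L\gg(\log T)^{1/2+\varepsilon}$. The error there is $O(e^{-(1/2-\varepsilon)L})$. The proof separates numerators from denominators and uses bounds for negative moments of $\zeta$ \cite{BF,BFH}. The restriction on $L$ is inherited from these bounds, which must allow for rare clusters of very many zeros.

Here each denominator is kept together with a numerator, so that a cluster much wider than the distance between them affects both almost equally. Rodgers \cite{Rodgers} showed that the moments of such a ratio stay bounded when both shifts are fixed multiples of $1/\log T$. We prove a bound which is uniform in the shifts and polynomial in $L$, and convert it into an asymptotic formula.

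The quantum spectral determinant of the Riemann system is, up to sign, Hardy's function $\Delta(t)=\chi(\frac12+it)^{-1/2}\zeta(\frac12+it)$, where $\zeta(z)=\chi(z)\zeta(1-z)$. The classical determinant is $1/Z(z)$, with $Z(z)=\zeta(1-z)$ \cite{AAA}. We write $\ell=\log T$ and define the energy average by
\begin{equation}
\langle f\rangle=\frac1T\int f(t)\,\phi(t/T)\,dt .
\end{equation}
The weight $\phi$ is smooth, complex, and supported in $[1,2]$. It may depend on $T$ as long as $|\phi^{(j)}|\le C_j\ell^{j}$. Throughout, RH is assumed, $T$ is large, $\varepsilon>0$ is small and fixed, and $p$ denotes a prime. Constants may depend on $\varepsilon$, on the $C_j$ and on the exponents $q$ below, but not on $T$ or the shifts.

For $r=1$ or $2$ we consider
\begin{equation}
R(t)=\prod_{j=1}^r\frac{\zeta(\frac12+\alpha_j+it)\,\zeta(\frac12+\beta_j-it)}{\zeta(\frac12+\gamma_j+it)\,\zeta(\frac12+\delta_j-it)},
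\qquad 0<\Re\gamma_j,\Re\delta_j\le\tfrac14 ,
\end{equation}
where all shifts have imaginary part at most $\ell$ in modulus. We set
\[
\eta=\min_j\{\Re\gamma_j,\Re\delta_j\},\qquad L=\eta\ell,\qquad
\Theta=\prod_jT^{\max(0,-\Re\alpha_j)+\max(0,-\Re\beta_j)} .
\]
Let $\tau_{\bm\alpha}$ and $\mu_{\bm\gamma}$ be the Dirichlet coefficients of $\prod_j\zeta(z+\alpha_j)$ and $\prod_j\zeta(z+\gamma_j)^{-1}$. The diagonal contribution to $\langle R\rangle$ is
\begin{equation}
Y(\bm\alpha,\bm\beta;\bm\gamma,\bm\delta)=\sum_{hm=kn}\frac{\tau_{\bm\alpha}(m)\mu_{\bm\gamma}(h)\tau_{\bm\beta}(n)\mu_{\bm\delta}(k)}{\sqrt{hkmn}}
={\cal A}\prod_{i,j}\frac{\zeta(1+\alpha_i+\beta_j)\,\zeta(1+\gamma_i+\delta_j)}{\zeta(1+\alpha_i+\delta_j)\,\zeta(1+\gamma_i+\beta_j)} .
\label{Y}
\end{equation}
The series converges when all real parts are positive, and the last expression continues it. The Euler product ${\cal A}$ has factors $1+O(p^{-3/2})$ when $\Re\alpha_j,\Re\beta_j\ge-1/8$. For $r=1$ it is
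\begin{equation}
{\cal A}=\prod_p\left[1-\frac{(p^{-\gamma-\delta}-p^{-\beta-\gamma})(p^{-\gamma-\delta}-p^{-\alpha-\delta})}{(p-p^{-\beta-\gamma})(p-p^{-\alpha-\delta})}\right],
\label{A}
\end{equation}
which is holomorphic and bounded for $\Re\alpha,\Re\beta\ge-0.3$. The conjectured main term \cite{CFZ} is
\begin{equation}
M(t)=\sum_{S,S'}\left(\frac t{2\pi}\right)^{-\Sigma}Y(\bm\alpha',\bm\beta';\bm\gamma,\bm\delta).
\label{M}
\end{equation}
Here $S\subset\bm\alpha$ and $S'\subset\bm\beta$ run over sublists of equal size, and $\Sigma$ is the sum of all their elements. The lists $\bm\alpha',\bm\beta'$ are obtained by exchanging $S$ with $S'$ and reversing the signs of the exchanged shifts. There are two terms for $r=1$ and six for $r=2$.

For $q>1$, we call a pair $(\alpha,\gamma)$ \emph{$q$-admissible} if
\begin{equation}
V^{q-1}(\log L)^2\le c\,L^{q},\qquad V=V(\alpha,\gamma)=\ell\,\min\{|\alpha-\gamma|,\,1/\log\ell\}.
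\label{adm}
\end{equation}
The two formulae to be proved hold for a sufficiently small constant $c$ and all $L\ge L_0$, with $L_0$ a sufficiently large constant.

\emph{Let $r=1$, $|\Re\alpha|,|\Re\beta|\le\frac14$ and $1/q+1/q'=1$. If $(\alpha,\gamma)$ is $q$-admissible and $(\beta,\delta)$ is $q'$-admissible, then}
\begin{equation}
\langle R\rangle=\Big\langle Y(\alpha,\beta;\gamma,\delta)+\Big(\frac t{2\pi}\Big)^{-\alpha-\beta}Y(-\beta,-\alpha;\gamma,\delta)\Big\rangle+O\big(\Theta\,T^{-(1-\varepsilon)\eta}\big).
\label{two}
\end{equation}

\emph{Let $r=2$ and $\alpha_j,\beta_j=O(1/\ell)$. If the four pairs $(\alpha_j,\gamma_j)$, $(\beta_j,\delta_j)$ are $4$-admissible, then}
\begin{equation}
\langle R\rangle=\langle M\rangle+O\big(T^{-(2/11-\varepsilon)\eta}\big).
\label{four}
\end{equation}

A pair with $|\alpha-\gamma|=O(\eta)$ is admissible for any given $q$ once $L$ is large. Both formulae therefore reach $\eta=L_0/\log T$. Further, (\ref{two}) holds in each of the following cases:
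\begin{itemize}
\item[(a)] $|\alpha-\gamma|,\,|\beta-\delta|\le c\,\eta^2\ell/(\log L)^2$;
\item[(b)] $|\alpha-\gamma|=O(\eta)$ and $\eta\ge\ell^{-1+\varepsilon}$, with no condition on $\beta-\delta$;
\item[(c)] $\eta\ge C(\log\ell/\ell)^{1/2}$, with no condition on either difference.
\end{itemize}
Cases (a) and (c) correspond to $q=2$, and (b) to large $q$. Case (c) contains the range of Ref.~\cite{Ye}, with twice the exponent in the error.

To recover the notation of Ref.~\cite{AAA}, take $\alpha=\beta=-is$ with $s$ real, and $\gamma=\delta=-i\omega$ with $\Im\omega=\eta$. By Stirling's formula, passing from $\zeta$ to $\Delta$ multiplies $R$ by $(t/2\pi)^{i(\omega-s)}(1+O(\ell^2/T))$. The dependence of this power on $t/T$ can be absorbed in $\phi$, and the correction is negligible by (\ref{mom}) below. Thus, if $(-is,-i\omega)$ or $(is,-i\omega)$ is $2$-admissible,
\begin{equation}
\left\langle\frac{\Delta(t+s)\Delta(t-s)}{\Delta(t+\omega)\Delta(t-\omega)}\right\rangle
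=\left\langle{\cal A}(s,\omega)\frac{Z(2is)Z(2i\omega)}{Z^2(is+i\omega)}\Big(\frac t{2\pi}\Big)^{i(\omega-s)}+(s\to-s)\right\rangle+O\big(T^{-(2-\varepsilon)\eta}\big),
\label{AAAform}
\end{equation}
where ${\cal A}(s,\omega)$ is (\ref{A}) at these shifts. Apart from ${\cal A}$, this is the relation conjectured in Ref.~\cite{AAA}.

Two examples show what these formulae resolve. In the universal regime, take $\alpha=\beta=0$, $\gamma=\delta=L/\ell$ and a fixed weight with $\int\phi=1$. Letting $\alpha+\beta\to0$ in (\ref{two}) gives, for fixed $L\geq L_0$,
\begin{equation}
\limsup_{T\to\infty}\left|\left\langle\left|\frac{\zeta(\frac12+it)}{\zeta(\frac12+L/\ell+it)}\right|^2\right\rangle-1-\frac L2\right|\ll e^{-(1-\varepsilon)L}.
\end{equation}
In the non-universal regime, take a fixed $s\ne0$, $\omega=s+i\eta$ and $L=3\log\ell$. The second term of (\ref{AAAform}) is then asymptotic to
\[
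\eta^2\,T^{-\eta}\Big(\frac t{2\pi}\Big)^{2is}|\zeta(1+2is)|^2\prod_p\Big[1-\Big(\frac{p^{2is}-1}{p-1}\Big)^2\Big].
\]
This is the oscillatory amplitude found heuristically by Bogomolny and Keating \cite{BK}. It exceeds the error term and can be isolated by the choice of $\phi$, so the factor ${\cal A}$ cannot be omitted.

The derivation has three ingredients: a bound for the moments of a single ratio, a formula for the twisted moments of the numerator, and a contour integral which joins them.

We begin with the bound. \emph{For $q>1$ there are positive constants $c_q,C_q,L_q$ with the following property. Suppose that $|\Re\alpha|\le\frac14$, $\Re\gamma\le2$ and $|\Im\alpha|,|\Im\gamma|\le T/4$. Let $L$ be any number with $L_q\le L\le\ell\Re\gamma$ for which (\ref{adm}) holds with $c=c_q$. Then}
\begin{equation}
\frac1T\int_T^{2T}|\varrho(t)|^q\,dt\ll T^{q\max(0,-\Re\alpha)}L^{C_q},\qquad
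\varrho(t)=\frac{\zeta(\frac12+\alpha+it)}{\zeta(\frac12+\gamma+it)} .
\label{mom}
\end{equation}

We follow Soundararajan's scheme \cite{Sound} of majorizing the logarithm by Dirichlet polynomials of variable length. If $\Re\alpha<0$, the functional equation replaces $\alpha$ by $-\bar\alpha$ at the cost of a factor $O(T^{-\Re\alpha})$, and this does not increase $V$. So assume $\Re\alpha\ge0$, and put $d=|\alpha-\gamma|$. Taking $c_q\le1$, we have $V\le L^{q/(q-1)}$.

Let $K$ be an integer between $K_0=\lceil C_0\log L\rceil$ and $K_1=\lfloor\ell/\log\ell\rfloor$. The constant $C_0\ge1$ will be chosen later, and the constants in the estimates up to (\ref{sum}) do not depend on it. Set
\[
X=T^{1/K},\qquad b=\frac2{\log X}=\frac{2K}\ell,\qquad \lambda_K=\log\Big(1+\frac{2\min(V,K)}L\Big)\ll\log L .
\]
Denote the zeros by $\frac12+ig$. Selberg's formula (Ref.~\cite{Titchmarsh}, \S14.21, with $x=\sqrt X$) gives weights $0\le\Lambda_X(n)\le\Lambda(n)$ such that, for $u\asymp T$ and $\sigma\ge b$,
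\begin{align}
\sum_g\frac{b^2}{b^2+(u-g)^2}&\ll|Q(u)|+K,\qquad Q(u)=b\sum_{n\le X}\frac{\Lambda_X(n)}{n^{1/2+b+iu}},\label{S1}\\
\log|\zeta(\tfrac12+\sigma+iu)|&=\Re\sum_{n\le X}\frac{\Lambda_X(n)}{n^{1/2+\sigma+iu}\log n}+O(|Q(u)|+K).\label{S2}
\end{align}
The second formula is the integral, from $\frac12+\sigma$ to infinity, of the formula for $\zeta'/\zeta$ given there.

Put $\alpha^+=\alpha+b$. Put $\gamma^+=\gamma+b$ if $\Re\gamma<b$, and $\gamma^+=\gamma$ otherwise. Let $\varrho^+$ be the ratio with these shifts. By (\ref{S2}),
\begin{equation}
\log|\varrho^+(t)|=\Re P(t)+O\big(|Q(t+\Im\alpha)|+|Q(t+\Im\gamma)|+K\big),\qquad
P(t)=\sum_{n\le X}\frac{\Lambda_X(n)\,(n^{-\alpha^+}-n^{-\gamma^+})}{n^{1/2+it}\log n}.
\label{plus}
\end{equation}

It remains to undo the displacement by $b$. Write $y=t+\Im\gamma-g$, $v=\gamma+i(t-g)$ and $v'=\alpha+i(t-g)$. The Hadamard product gives
\[
\log\left|\frac{\zeta(\frac12+\alpha+it)}{\zeta(\frac12+\alpha+b+it)}\right|=\sum_g\log\left|\frac{v'}{v'+b}\right|+O(K),
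\]
and likewise for $\gamma$. Every term of this sum is negative. If $\Re\gamma\ge b$, it follows at once that $\log|\varrho/\varrho^+|\le O(K)$. If $\Re\gamma<b$, which forces $K>L/2$, then
\[
\log|\varrho/\varrho^+|=\sum_g\log\kappa_g+O(K),\qquad
\kappa_g=\left|\frac{v'(v+b)}{(v'+b)\,v}\right|=\left|1+\frac{b(\alpha-\gamma)}{(v'+b)\,v}\right| .
\]
The first expression for $\kappa_g$ gives $\kappa_g\le|1+b/v|$. The second, together with $|v'+b|\ge b$, gives $\kappa_g\le1+d/|v|$; this is where the numerator cancels the zeros. Since $|v|\ge L/\ell$ and $\ell\min(b,d)\le2\min(V,K)$, we obtain
\[
\log\kappa_g\le\lambda_K,\qquad
\log\kappa_g\le\tfrac12\log\Big(1+\frac{3b^2}{y^2}\Big).
\]
Let $F(y)=\sin^2(y/b)/(y/b)^2$. For $|y|<b$, average these two bounds with weights $F$ and $1-F$, and use $1-F\le y^2/b^2$. For $|y|\ge b$, use the second bound alone. In both cases
\begin{equation}
\log\kappa_g\le\lambda_KF(y)+O\Big(\frac{b^2}{b^2+y^2}\Big).
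\label{kappa}
\end{equation}
The sum of $F$ over the zeros is evaluated by the explicit formula, as in Ref.~\cite{GG}. We have $\int F(y)e^{i\xi y}dy=\pi b\max(0,1-|\xi|/\log X)$. The gamma factor contributes $\frac b2\ell+O(1)$ and the pole contributes $O(1)$, so
\begin{equation}
\sum_gF(u-g)=K-\Re Q_1(u)+O(1),\qquad
Q_1(u)=b\sum_{n\le X}\frac{\Lambda(n)}{n^{1/2+iu}}\Big(1-\frac{\log n}{\log X}\Big).
\label{Fejer}
\end{equation}

Next we estimate the polynomials. In $Q$ and $Q_1$, the terms with $n$ not prime contribute $O(1)$, and the squared moduli of the prime coefficients sum to $O(1)$. For $P$, both quantities are $O(\log L)$. Indeed, $|n^{-\alpha^+}-n^{-\gamma^+}|\le\min\{2,(d+b)\log n\}$, and
\[
\sum_{p\le X}\frac{\min\{1,(d+b)\log p\}}p\ll\log\big(2+\ell\min(d,1)\big)\le\log(2+V+V^2)\ll\log L .
\]
Let ${\cal B}_K$ be the set of $t\in[T,2T]$ at which the prime part of one of $Q(t+\Im\alpha)$, $Q(t+\Im\gamma)$, $P(t)$ or, when $\Re\gamma<b$, $\lambda_KQ_1(t+\Im\gamma)$ exceeds $K$ in modulus. Since $\log L\le K$, Eqs.~(\ref{S1}) and (\ref{plus})--(\ref{Fejer}) give
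\begin{equation}
\log|\varrho(t)|\le K\lambda_K+O(K)\qquad(t\notin{\cal B}_K).
\label{good}
\end{equation}
Because $X^K=T$, the mean value theorem for Dirichlet polynomials \cite{MV} gives
\[
\int_T^{2T}\Big|\sum_{p\le X}a_pp^{-it}\Big|^{2K}dt\ll T\,K!\,\Big(\sum_p|a_p|^2\Big)^K .
\]
Hence ${\cal B}_K$ has measure $O(T(\sigma_K/K)^K)$, where $\sigma_K\ll\log L$ for $K\le L/2$ and $\sigma_K\ll(\log L)^2$ otherwise. The set ${\cal B}_{K_1}$ is empty, since then $X=\ell^{1+o(1)}$ and each polynomial is $O(\sqrt X\log L)$.

Now classify $t$ by the least $K$ for which $t\notin{\cal B}_K$. For large $L$ we have $\lambda_{K_0}\le\log2$, and $(K+1)\lambda_{K+1}\le K\lambda_K+O(K)$ for all $K\geq K_0$. Thus (\ref{good}) yields
\begin{equation}
\frac1T\int_T^{2T}|\varrho|^q\,dt\ll e^{CK_0}+\sum_{K=K_0}^{K_1-1}\left[\frac{C\sigma_K}K\Big(1+\frac{2\min(V,K)}L\Big)^q\right]^K .
\label{sum}
\end{equation}
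For $K\le L/2$ the bracket is $O(1/C_0)$. For $K>L/2$ it is $O\big((\log L)^2(L^{-1}+V^{q-1}L^{-q})\big)$. Choosing $C_0$ large, $c_q$ small and $L_q$ large makes it at most $\frac12$ in both cases. This proves (\ref{mom}).

We turn to the second ingredient. Let $N(t)$ be the numerator of $R(t)$, and define by analytic continuation
\[
H_{\bm\alpha,\bm\beta}(h,k)=\sum_{hm=kn}\frac{\tau_{\bm\alpha}(m)\tau_{\bm\beta}(n)}{\sqrt{mn}} .
\]
Its Euler product shows that $H_{\bm\alpha,\bm\beta}$ equals $\prod_{i,j}\zeta(1+\alpha_i+\beta_j)$ times a holomorphic factor, which is $O((hk)^\varepsilon)$ in the ranges considered. For $r=1$ and coprime $h,k$ it is $\zeta(1+\alpha+\beta)h^{-1/2-\beta}k^{-1/2-\alpha}$. By continuity we may suppose that the numerator shifts avoid the poles of individual terms. Put $\theta=1-\varepsilon$ for $r=1$ and $\theta=\frac2{11}-\varepsilon$ for $r=2$. Then, for $hk\le T^\theta$,
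\begin{equation}
\big\langle(h/k)^{-it}N(t)\big\rangle=\Big\langle\sum_{S,S'}\Big(\frac t{2\pi}\Big)^{-\Sigma}H_{\bm\alpha',\bm\beta'}(h,k)\Big\rangle+e(h,k),\qquad
e(h,k)\ll\begin{cases}\Theta\,T^{-1/2}\gcd(h,k)/\sqrt{hk},&r=1,\\ T^{-1/4+\varepsilon}(hk)^{7/8},&r=2.\end{cases}
\label{twist}
\end{equation}
Both averages depend only on $h/k$, so it suffices to consider coprime $h,k$. For $r=2$ and shifts $O(1/\ell)$, (\ref{twist}) is Theorem 1.1 of Hughes and Young \cite{HY}, with $T_0=T/\ell$. It is stated there for nonnegative weights and extends to ours by linearity.

For $r=1$ the formula is known for small shifts \cite{Young,Ye}. We check that the usual argument covers our range. Put
\begin{gather*}
f(z)=\zeta(\tfrac12+\alpha+z+it)\zeta(\tfrac12+\beta+z-it),\qquad
\tilde f(z)=\zeta(\tfrac12-\beta+z+it)\zeta(\tfrac12-\alpha+z-it),\\
J(z)=\chi(\tfrac12+\alpha-z+it)\chi(\tfrac12+\beta-z-it),
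\end{gather*}
so that $f(-z)=J(z)\tilde f(z)$. Call a term negligible if it is smaller than every power of $T$. Moving the integral of $f(z)T^ze^{z^2}/z$ from $\Re z=2$ to $\Re z=-2$ gives, up to negligible residues at the poles of $\zeta$,
\begin{equation}
N(t)=\frac1{2\pi i}\int_{(2)}\big[f(z)T^z+J(z)\tilde f(z)T^{-z}\big]e^{z^2}\frac{dz}z .
\label{afe}
\end{equation}
The range $|\Im z|>\ell$ is negligible. For $|\Im z|\le\ell$ and bounded $\Re z$, Stirling's formula gives
\[
J(z)=(t/2\pi)^{2z-\alpha-\beta}\big(1+O(\ell^2/T)\big),\qquad \partial_t^jJ\ll_j(\ell/T)^j|J| .
\]
Expand $f$ and $\tilde f$ in double Dirichlet series, with terms proportional to $(m/n)^{-it}$. Those with $mn>T^{1+\varepsilon/2}$ are negligible, as is seen by moving the contour to the right. For the others, $hm\ne kn$ implies
\[
|\log(hm/kn)|\ge\tfrac12(hkmn)^{-1/2}\ge\tfrac12T^{-1+\varepsilon/4},
\]
so repeated integration by parts in $t$ makes them negligible too.

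Only the diagonal $m=kj$, $n=hj$ survives. In the part containing $J$, move to $\Re z=\frac13$ and replace $J$ by its leading term. This costs $O(\Theta\,\ell^2T^{-2/3}(hk)^{-1/2})$ and leaves the average of
\[
\frac1{2\pi i}\int_{(1/3)}\left[\frac{\zeta(1+\alpha+\beta+2z)}{h^{1/2+\beta}k^{1/2+\alpha}}\Big(\frac T{hk}\Big)^z+\Big(\frac t{2\pi}\Big)^{2z-\alpha-\beta}\frac{\zeta(1-\alpha-\beta+2z)}{h^{1/2-\alpha}k^{1/2-\beta}(Thk)^z}\right]e^{z^2}\frac{dz}z .
\]
Since $T/hk\ge T^\varepsilon$, the integral over a line far to the left is negligible. The residue at $z=0$ is the main term of (\ref{twist}). With $z_0=-(\alpha+\beta)/2$, the residues at $\pm z_0$ are
\[
\pm\frac{T^{z_0}e^{z_0^2}}{2z_0\sqrt{hk}}\Big(\frac hk\Big)^{(\alpha-\beta)/2},
\]
and they cancel. This proves (\ref{twist}).

The third ingredient is a cutoff which has compact support and whose transform decays almost exponentially. We use the classical construction \cite{Ingham}. Let $q_*\ge2$ be the largest admissibility exponent in use, and fix $1-1/q_*<a<a_1<a_2<1$. Let $\xi=\theta-\varepsilon+\sum_{j\ge1}\xi_j$, where the $\xi_j$ are independent and uniform on $[0,\varepsilon_j]$, with $\varepsilon_j\propto j^{-1/a_2}$ and $\sum\varepsilon_j=\varepsilon$. Define $\Phi(z)=\mathbb E\,e^{z\xi}$ and $\psi(u)=\mathbb P(\xi>u)$, so that $\psi(u)=0$ for $u\ge\theta$. For $z=x+iy$,
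\[
|\mathbb E\,e^{z\xi_j}|\le\max(1,e^{\varepsilon_jx})\min\big(1,2/(\varepsilon_j|z|)\big).
\]
For large $|z|$ the last factor is at most $1/e$ for $\gg|z|^{a_2}$ values of $j$. From this and Perron's formula,
\begin{equation}
|\Phi(z)|\ll e^{\max\{(\theta-\varepsilon)x,\,\theta x\}-|z|^{a_1}},\qquad
\frac1{2\pi i}\int_{(1)}\Phi(w\ell)\,n^{-w}\frac{dw}w=\psi\Big(\frac{\log n}\ell\Big).
\label{Phi}
\end{equation}

Let $R_w$ and $M_w$ be obtained by adding $w$ to every denominator shift, and put $E(w)=\langle R_w-M_w\rangle$. Our task is to bound $E(0)$.

The poles of the individual terms of (\ref{M}) in the numerator shifts cancel. To see this, set $(x_1,\dots,x_{2r})=(\bm\alpha,-\bm\beta)$. Then $(t/2\pi)^{\sum\alpha_j}M_w$ is symmetric in the $x_i$, with at most simple poles at $x_i=x_j$. Its product with the Vandermonde determinant is holomorphic and antisymmetric, and so is divisible by that determinant. On RH, $E(w)$ is holomorphic for $\Re w>-\eta$.

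On $\Re w=1$ the denominators of $R_w$ have absolutely convergent Dirichlet series. Also
\[
Y(\bm\alpha',\bm\beta';\bm\gamma+w,\bm\delta+w)=\sum_{h,k}\frac{\mu_{\bm\gamma}(h)\mu_{\bm\delta}(k)}{(hk)^{1/2+w}}H_{\bm\alpha',\bm\beta'}(h,k),
\]
by (\ref{Y}) and analytic continuation in the numerator shifts. Hence (\ref{twist}) and (\ref{Phi}) give
\begin{equation}
\frac1{2\pi i}\int_{(1)}E(w)\Phi(w\ell)\frac{dw}w=\sum_{h,k}\frac{\mu_{\bm\gamma}(h)\mu_{\bm\delta}(k)}{\sqrt{hk}}\,\psi\Big(\frac{\log hk}\ell\Big)e(h,k)\ll\Theta\,T^{-\theta\eta}.
\label{line}
\end{equation}
Indeed, for $r=1$ the sum is $O(\Theta T^{-1/2}\ell^3)$, and $\eta\le\frac14$. For $r=2$ it is $O(T^{-1/4+\varepsilon+\theta(11/8-\eta)}\ell^3)=O(T^{-\theta\eta-3\varepsilon/8}\ell^3)$.

We now deform the line, in the variable $z=w\ell=x+iy$, into the curve
\begin{equation}
{\cal C}:\qquad x=\min\big\{\ell,\;-(1-\varepsilon)L+\max(0,|y|^a-L)\big\}.
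\end{equation}
It agrees with the line for large $|y|$, and the only pole crossed is $w=0$, with residue $E(0)$. On ${\cal C}$ we have $|z|\ge L/2$, and we claim that
\begin{equation}
E(w)\ll\Theta\,|z|^C .
\label{crude}
\end{equation}

Consider $R_w$ first. On the part $x<\ell$ we have $|\Im w|\ll\ell$, and every displaced denominator shift has real part between $L'/\ell$ and $2$, where $L'=\varepsilon\max(L,|y|^a)$. Each $V$ grows by at most $|z|$, and $|z|\ll L'^{1/a}$. Since $(q-1)/a<q$, each pair satisfies (\ref{adm}) with $L'$ and $c_q$ in place of $L$ and $c$, provided $c$ is small and $L_0$ large. H\"older's inequality and (\ref{mom}), applied after complex conjugation to the pairs $(\beta_j,\delta_j)$, give $\langle R_w\rangle\ll\Theta L'^C\ll\Theta|z|^C$. On the part $x=\ell$ the denominators are bounded below. There (\ref{mom}), with $\gamma=1$ and $L=\ell$, gives $\langle R_w\rangle\ll\Theta\ell^C\le\Theta|z|^C$.

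Next consider $M_w$, and write $\gamma_j,\delta_j$ for the displaced shifts. Let $W$ be $|z|$ plus the sum of the original $V$'s. By (\ref{adm}), $W\ll|z|^C$, so it suffices to show that $M_w\ll\Theta W^C$. By the maximum principle we may move the numerator shifts by $O(1/\ell)$ so that $|x_i-x_j|\ge1/\ell$ for $i\ne j$. For $r=1$, if $|\alpha+\beta|<1/\ell$, let $\alpha$ run over a circle of radius $2/\ell$ about its position. For $r=2$, use the circles $|x_i|=(C+i)/\ell$. Also $\Re(\gamma_i+\delta_j)\ge1/\ell$. Each factor $\zeta$ or $1/\zeta$ in (\ref{Y}) is then $O(\ell)$ on RH, while ${\cal A}\ll1$ and $(t/2\pi)^{-\Sigma}\ll\Theta$. This settles the case $W\ge\sqrt\ell$.

If $W<\sqrt\ell$, every numerator shift is within $O(W/\ell)$ of its partner. For $r=2$ all shifts are then $O(W/\ell)$. Each of the eight factors $1/\zeta$ is $O(W/\ell)$, and $Y\ll W^8$. For $r=1$ the same reasoning gives $Y(-\beta,-\alpha;\gamma,\delta)\ll W^2$, because its denominators are $\zeta(1+\gamma-\alpha)$ and $\zeta(1+\delta-\beta)$. For the remaining term we use that, on RH, $u\zeta(1+u)$ has logarithmic derivative $O(\log(2+|u|))$ in $\Re u\ge-\frac14$. It therefore changes by a bounded factor over distances $O(\ell^{-1/2})$ when $|u|\ll\ell$, and
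\[
Y(\alpha,\beta;\gamma,\delta)\ll\frac{|\beta+\gamma|}{|\alpha+\beta|}\,\frac{|\alpha+\delta|}{|\gamma+\delta|}\ll(1+\ell|\alpha-\gamma|)^2\ll W^2 .
\]
This proves (\ref{crude}).

Combining (\ref{Phi}), (\ref{line}) and (\ref{crude}), we obtain
\[
E(0)\ll\Theta\,T^{-\theta\eta}+\Theta\,e^{-(\theta-\varepsilon)(1-\varepsilon)L}\int_{\cal C}|z|^Ce^{|y|^a-|z|^{a_1}}|dz| .
\]
The integral is bounded because $a<a_1$. Since $e^{-L}=T^{-\eta}$, renaming $\varepsilon$ gives (\ref{two}) and (\ref{four}).

It is useful to compare this derivation with that of Refs.~\cite{BFK,Ye}, from which we took the plan of combining twisted moments with an upper bound. The gain in range comes from (\ref{sum}). Roughly, a cluster of $K$ zeros has probability at most $K^{-K}$, and it enlarges $1/\zeta$ by $(K/L)^K$. For the second negative moment the product of the two is small only if $K<L^2$, and $K$ may be nearly $\log T$. For a ratio the enlargement is at most about $(V/L)^K$, so $V<L^2$ suffices. The gain in the error term comes from cutting off the product $hk$, which uses the full range of (\ref{twist}), instead of $h$ and $k$ separately.

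The results have two limitations. When both numerators are far from the denominators, the threshold remains $\eta=(\log T)^{-1/2+o(1)}$, and we obtain nothing new for the correlator of two inverse determinants in Ref.~\cite{AAA}. Also, for fixed $L$ the error is small but does not tend to zero with $T$. An error $o(1)$ for all shifts of order $1/\log T$ would be Farmer's conjecture, which implies Montgomery's pair correlation conjecture \cite{Farmer95,GGM}. Short of that problem, $L\to\infty$ is the full range in which an asymptotic formula can be expected.

In summary, on RH the two-saddle relation between the quantum and classical determinants of the Riemann system holds, with its arithmetic factor, down to a constant multiple of the level spacing when numerators and denominators are paired as in (\ref{adm}). The error is small enough to exhibit the non-universal oscillatory term, and the same argument gives the six-term relation for eight determinants.

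\end{document}
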